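\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{proof}{\par\noindent{\sc Proof:} }{\hfill$\Box$\par\vskip 5pt}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Determining sets for Hardy functions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the subsets of the unit ball of $\C^d$ on which a non-zero
function in $\bigcup_{p>0}H^p$ can vanish. The condition is that the Blaschke
sums of the set along analytic discs be dominated by the entropy of the discs.
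For $d\ge2$ we also find, in every codimension, the best Hardy exponent that
this condition guarantees.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $B$ for the open unit ball of $\C^d$, and $\sigma$ for the
rotation-invariant probability measure on the sphere $S=\partial B$. A
holomorphic function $f$ on $B$ is in the Hardy space $H^p$ if its dilates
$f(r\,\cdot)$, $r<1$, are bounded in $L^p(\sigma)$, and in the Nevanlinna class
$N$ if the functions $\log^+|f(r\,\cdot)|$ are bounded in $L^1(\sigma)$. A set
$E\subset B$ is {\em determining} for a class of functions if no non-zero member
of the class vanishes on $E$. Our subject is the problem of describing the
determining sets of the Hardy class $\bigcup_{p>0}H^p$.

In one variable the Blaschke condition settles the matter, for $N$ and for every
$H^p$ at once. For $d>1$, Henkin \cite{hen} and Skoda \cite{sko} proved that a
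Blaschke condition on the area still describes the hypersurfaces that are zero
sets for $N$. Hardy functions behave differently: Rudin showed that the
determining sets of $H^p$ change with $p$ \cite{rud76}, \cite[\S7.3]{rud80}.
Varopoulos \cite{var} asked what can be said about their zero sets, and proved
that a hypersurface satisfying a Carleson-type condition is the zero set of a
function in $H^p$ for some $p>0$. His theorem has been carried over to other
domains \cite{alx,cd}, and Berndtsson \cite{ber80} showed that for $d=2$ a
hypersurface of finite area is the zero set of a bounded function. These
conditions are not necessary, and they apply only to hypersurfaces. As far as we
know, no necessary and sufficient condition has been given for the Hardy class,
either for hypersurfaces or for discrete sequences.

To state ours, let
$$
P(z,\zeta)=\frac{(1-|z|^2)^d}{|1-\la z,\zeta\ra|^{2d}},\qquad
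P[\nu](z)=\int_S P(z,\zeta)\,d\nu(\zeta)
$$
be the invariant Poisson kernel and integral; a function $w$ on $S$ is identified
with the measure $w\sigma$. By a {\em disc} we mean a polynomial map
$\vp:\C\to\C^d$ that takes the closed unit disc $\overline\D$ into $B$. Its
{\em center} is $\vp(0)$. Let $\mu_\vp$ be the image under $\vp$ of normalized
arc length on $\T=\partial\D$. Sweeping $\mu_\vp$ to the sphere gives a
probability density, which has a non-negative entropy:
$$
\rho_\vp(\zeta)=\int P(z,\zeta)\,d\mu_\vp(z),\qquad
\Ent(\vp)=\int_S\rho_\vp\log\rho_\vp\,d\sigma .
$$
The Blaschke sum of an arbitrary set $E\subset B$ along $\vp$ is
$$
\beta_E(\vp)=\sum_{\lambda\in\D,\ \vp(\lambda)\in E}\log\frac1{|\lambda|}
\ \in[0,\infty].
$$
For $0<q\le\infty$, say that $E$ satisfies $(J_q)$ at a point $a\in B$ if there
is a constant $C$ such that
\begin{equation}\label{eq:J}
\beta_E(\vp)\le C+\frac1q\Ent(\vp)\qquad
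\mbox{for every disc $\vp$ with center $a$.}
\end{equation}
When $d=1$ and $a=0\notin E$, the entropy vanishes and (\ref{eq:J}) is the
Blaschke condition. Here is our main theorem.

\vskip 5pt\noindent
{\bf Theorem \ref{thm:main}} {\it
Let $E$ be any subset of $B$, let $a\in B$, and let $0<q\le\infty$.
\begin{enumerate}
\item[(i)] If a function in $H^q$ vanishes on $E$ but not at $a$, then $E$
satisfies $(J_q)$ at $a$.
\item[(ii)] If $E$ satisfies $(J_q)$ at $a$, then a function in $H^p$ vanishes on
$E$ but not at $a$, where $\frac1p=\frac dq+\frac12$. If $E$ is an analytic set
whose components have codimension at most $k$, one can take
$\frac1p=\frac kq+\frac12$.
\item[(iii)] A function in $N$ vanishes on $E$ but not at $a$ if and only if
there is a constant $C$ with $\beta_E(\vp)\le C\max_S\rho_\vp$ for every disc
with center $a$.
\end{enumerate}
In particular, $E$ is a determining set for $\bigcup_{p>0}H^p$ if and only if
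$$
\sup_{\vp(0)=a}\ \frac{\beta_E(\vp)}{1+\Ent(\vp)}=\infty
\qquad\mbox{for every } a\in B .
$$}

Part (iii) extends the description of determining sets for $N$ from
hypersurfaces to all sets. For a single space $H^p$, parts (i) and (ii) leave a
gap between the exponents, and we do not characterize the determining sets of
one fixed $H^p$. We show instead that the gap cannot be narrowed at all.

\vskip 5pt\noindent
{\bf Theorem \ref{thm:sharp}} {\it
Let $d\ge2$, $1\le k\le d$ and $0<q\le\infty$. There is an analytic subset of
$B$ of pure codimension $k$ that satisfies $(J_q)$ at $0$, and is a determining
set for every $H^p$ with $\frac1p<\frac kq+\frac12$.}
\vskip 5pt

For example, a set whose Blaschke sums along the discs centered at $0$ are
bounded always lies in the zero set of a non-zero $H^2$ function. It can
nevertheless be determining for every $H^p$ with $p>2$.

The proof of Theorem~\ref{thm:main} runs as follows. Discs with a common center
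can be glued together, so (\ref{eq:J}) survives convex combinations. The minimax
theorem then replaces the entropy by the integral of one Poisson integral
$\theta$. An envelope over discs gives a plurisubharmonic function below $\theta$
with logarithmic poles on $E$, and an $L^2$ estimate that holds up to the sphere
turns this into a holomorphic function. For Theorem~\ref{thm:sharp}, we start
from a hypersurface $\{h=0\}$ and build a second one, whose zeros force Hardy
functions to be small on the first. A plurisubharmonic function with poles on the
second needs only a fraction $c<1$ of $\log|h|$. Repeating the construction makes
the fraction as small as we please.

Several of these ingredients have a history. Khabibullin and his coauthors have
used duality with Jensen measures to study zero sets in classes defined by a
pointwise majorant; see \cite{krk}. Criteria involving relative entropy were
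recently found for the Fock space of the plane by Hou and Ma \cite{hm} and by Hou
and Yang \cite{hy}. The gluing of discs is due to Poletsky \cite{pol} and to Bu
and Schachermayer \cite{bs}, and producing zeros from non-integrable weights is
Bombieri's method \cite{bom}. Poles of fractional order underlie the
counterexamples of Forn{\ae}ss and Sibony \cite{fs} to weighted $L^p$ estimates
for $\bar\partial$. Korenblum and McCarthy \cite{km}, in their work on boundary
moduli, play the growth of a function on a subvariety against a weight that is
small in the mean on $S$; we use that device in Lemma~\ref{lem:force}.

\section{Preliminary Lemmata}

We use the basic theory of $H^p$ and $N$ from \cite[Chapters 3--5]{rud80}. Both
classes are invariant under automorphisms of $B$. If $u$ is plurisubharmonic near
$\overline B$, then $u\le P[u]$. If $f\in H^p$ has boundary values $f^\star$,
then $\log|f|\le P[\log^+|f^\star|]$, and for $p<\infty$ the dilates of $f$
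converge to $f^\star$ in $L^p(\sigma)$. If $f\in N$, then $\log|f|\le P[\nu]$ for
a finite positive measure $\nu$. For every automorphism $\alpha$ and every $r<1$,
\begin{equation}\label{eq:mean}
\int_S P[\nu](\alpha(r\zeta))\,d\sigma(\zeta)=P[\nu](\alpha(0)).
\end{equation}
We also need the fact that, for $W\ge1$ in $L^q(\sigma)$ and any disc $\vp$,
\begin{equation}\label{eq:ent}
\int P[\log W]\,d\mu_\vp=\int_S\rho_\vp\log W\,d\sigma
\le\log\|W\|_q+\frac1q\Ent(\vp).
\end{equation}
This is trivial for $q=\infty$. Otherwise it is Jensen's inequality for the
function $W^q/\rho_\vp$ and the measure $\rho_\vp\sigma$.

When discs are glued they must still hit $E$ exactly. The following lemma will
correct the errors.

\begin{lemma}\label{lem:int}
Let $\Lambda$ be a finite subset of $\D\setminus\{0\}$. There is a constant
$C_\Lambda$ with the following property. Given $n\ge1$, and a vector
$y_\xi\in\C^d$ for each $\xi$ with $\xi^n\in\Lambda$, there is a polynomial map
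$R$ with $R(0)=0$, $R(\xi)=y_\xi$, and $|R|\le C_\Lambda\max|y_\xi|$ on
$\overline\D$.
\end{lemma}

\begin{proof}
For $w\in\Lambda$, let $Q_w$ be a polynomial that equals $1$ at $w$ and vanishes
at $0$ and on the rest of $\Lambda$. If $\xi^n=w$, the polynomial
$l_\xi(\lambda)=\frac1n\sum_{i=0}^{n-1}(\lambda/\xi)^i$ equals $1$ at $\xi$ and
vanishes at the other $n^{th}$ roots of $w$. For $|\lambda|\le1$, Parseval's
identity gives
$$
\sum_{\xi^n=w}|l_\xi(\lambda)|^2
=\frac1n\sum_{i=0}^{n-1}|\lambda|^{2i}|w|^{-2i/n}\le|w|^{-2}.
$$
So $R(\lambda)=\sum_{w\in\Lambda}Q_w(\lambda^n)\sum_{\xi^n=w}
l_\xi(\lambda)^2y_\xi$ has the required properties.
\end{proof}

Fix a non-empty set $E\subset B$. A {\em marked disc} is a pair
$(\psi,\Lambda)$, where $\psi$ is a disc and $\Lambda$ is a finite, possibly
empty, subset of $\D\setminus\{0\}$ with $\psi(\Lambda)\subset E$. Put
$$
\beta(\Lambda)=\sum_{w\in\Lambda}\log\frac1{|w|},\qquad
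\psi^x(\lambda)=\psi(\lambda)+(x-\psi(0))\prod_{w\in\Lambda}(1-\lambda/w).
$$
Then $\beta(\Lambda)\le\beta_E(\psi)$. For $x$ near $\psi(0)$, the pair
$(\psi^x,\Lambda)$ is a marked disc with center $x$. We write $|I|$ for the
normalized length of $I\subset\T$.

\begin{lemma}\label{lem:glue}
Let $\vp$ be a disc, and let $\T$ be partitioned into finitely many arcs $I_j$.
Let $(\psi_j,\Lambda_j)$ be marked discs such that $\psi_j^{\vp(\tau)}$ is a
disc for all $\tau\in\overline{I_j}$, and put $\Psi_\tau=\psi_j^{\vp(\tau)}$ for
$\tau\in I_j$. Then there are marked discs $(\vp_i,M_i)$ with center $\vp(0)$,
all mapping $\overline\D$ into one compact subset of $B$, such that
$$
\beta(M_i)\to\sum_j|I_j|\,\beta(\Lambda_j),\qquad
\mu_{\vp_i}\to\int_\T\mu_{\Psi_\tau}\,\frac{|d\tau|}{2\pi}\quad
\mbox{weak-star.}
$$
\end{lemma}

\begin{proof}
Choose $r<1$ with $|\Psi_\tau|\le r$ on $\overline\D$ for all $\tau$. The
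function $F(\tau,w)=\Psi_\tau(w)-\vp(\tau)$ is a polynomial in $w$ without
constant term. Its coefficients are bounded, and are continuous inside each arc.

Let $\e>0$, and take closed arcs $I_j'$ in the interior of $I_j$ with
$|I_j\setminus I_j'|<\e$. Let $G$ be a Fej\'er mean of $F$ in the variable
$\tau$. Take its order so high that $|G-F|<\e$ on each $I_j'\times\overline\D$,
and that the corresponding mean of $\vp$ is within $\e$ of $\vp$ on $\T$. The
Fej\'er kernel is positive, so $|\vp+G|\le r+\e$ on $\T\times\overline\D$.

Regard $G$ as a Laurent polynomial in $\tau$. It is divisible by $w$, so for
large $n$
$$
\chi(\lambda)=\vp(\lambda)+G(\lambda,\lambda^n)
$$
is a polynomial map with $\chi(0)=\vp(0)$, and $|\chi|\le r+\e$ on
$\overline\D$. Let $M$ be the set of all $\xi$ such that, for some $j$,
$\xi^n\in\Lambda_j$ and $\xi/|\xi|\in I_j'$. Each $w\in\Lambda_j$ has
$n|I_j'|+O(1)$ roots over $I_j'$, all of modulus $|w|^{1/n}$. Hence
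$\beta(M)\to\sum|I_j'|\beta(\Lambda_j)$ as $n\to\infty$.

The points of $M$ approach $\T$ uniformly, and $\Psi_\tau=\psi_j$ on
$\Lambda_j$ when $\tau\in I_j$. So for large $n$, each $\chi(\xi)$ with
$\xi\in M$ is within $2\e$ of the corresponding point $\psi_j(\xi^n)$ of $E$.
Apply Lemma~\ref{lem:int} with $\Lambda=\bigcup\Lambda_j$. We get $R$ with
$R(0)=0$ and $|R|\le2C_\Lambda\e$ such that $\chi+R$ maps $M$ into $E$. For small
$\e$, the pair $(\chi+R,M)$ is a marked disc, and $|\chi+R|\le(1+r)/2$ on
$\overline\D$.

On $\bigcup I_j'$ this disc differs from $\Psi_\tau(\tau^n)$ by at most
$(1+2C_\Lambda)\e$. The distribution of $(\tau,\tau^n)$ tends to Haar measure on
$\T^2$. The lemma follows on letting $\e\to0$, with $n$ large enough for each
$\e$.
\end{proof}

The next lemma produces plurisubharmonic functions with poles on $E$. The case
$\theta=0$ is known \cite{pol,ls}.

\begin{lemma}\label{lem:env}
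Let $\theta$ be a continuous real function on $B$, and define
$$
U(x)=\inf\Big\{\int\theta\,d\mu_\psi-\beta(\Lambda):
(\psi,\Lambda)\mbox{ a marked disc with center }x\Big\}.
$$
Then $U\le\theta$, and $U$ is plurisubharmonic or identically $-\infty$. On each
compact set $K\subset B$ we have $U\le\log\dist(\cdot,E)+C_K$.
\end{lemma}

\begin{proof}
Constant discs show that $U\le\theta$, and that $U=-\infty$ on $E$. Since
$\int\theta\,d\mu_{\psi^x}$ depends continuously on $x$, the function $U$ is
upper semi-continuous.

Let $\vp$ be a disc, and let $b$ be continuous on $\T$ with $b>U\circ\vp$. For
each $\tau_0\in\T$ there is a marked disc $(\psi,\Lambda)$ with center
$\vp(\tau_0)$ such that
$$
\int\theta\,d\mu_{\psi^{\vp(\tau)}}-\beta(\Lambda)<b(\tau)
$$
for all $\tau$ near $\tau_0$. By compactness, finitely many of these marked discs
suffice, and Lemma~\ref{lem:glue} gives $U(\vp(0))\le\int_\T b\,|d\tau|/2\pi$.
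Taking the infimum over $b$ proves the sub-mean value inequality.

Finally let $\delta=\frac12\dist(K,S)$ and $x\in K$. If $y\in E$ and
$0<|y-x|<\delta$, mark the disc $\lambda\mapsto x+\delta\lambda(y-x)/|y-x|$ at
the point $|y-x|/\delta$. This gives $U(x)\le\log|y-x|+C_K$. When
$|y-x|\ge\delta$, the same bound follows from $U\le\theta$.
\end{proof}

The remaining lemmata are needed only for Theorem~\ref{thm:sharp}, and in them
$d\ge2$ and $0<p<\infty$. Call a polynomial $h$ {\em regular} if $h(0)=1$, and
$0$ is a regular value both of $h:\C^d\to\C$ and of $h|_S:S\to\C$. The zeros of
$h$ then form a manifold transverse to $S$. Let $Z(h)$ be the part of it in $B$.
Near its zeros on $S$, the real and imaginary parts of $h$ belong to a system of
coordinates on $S$. Hence, for some $r_0<1$,
\begin{equation}\label{eq:reg}
\sup_{r_0\le r\le1}\int_S|h(r\zeta)|^{-b}\,d\sigma(\zeta)<\infty
\qquad\mbox{for all } b<2 .
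\end{equation}

\begin{lemma}\label{lem:van}
Let $h$ be regular, let $f$ be holomorphic on $B$, and let $\nu$ be a finite
positive measure on $S$. Suppose that $\gamma>1$ and
$$
|f(z)|^p\le(1-|z|^2)^\gamma P[\nu](z),\qquad z\in Z(h).
$$
Then $f$ vanishes on $Z(h)$.
\end{lemma}

\begin{proof}
Write $Z=Z(h)$. For $r$ near $1$, the sets $M_r=\{h=0,\ |z|=r\}$ form a smooth
family of compact manifolds of real dimension $2d-3$. Let $m_r$ be surface
measure on $M_r$.

For $z\in M_r$, let $v$ be the orthogonal projection of the vector $z$ onto the
tangent space of $Z$ at $z$. By transversality, $|v|$ is bounded below. The
vector $iv$ is tangent to $M_r$, and ${\rm Im}\la iv,z\ra=|v|^2$. So if
$\zeta\in S$ is close to $z$, the gradient of ${\rm Im}\la\cdot,\zeta\ra$ along
$M_r$ at $z$ is bounded below. Now $|1-\la z,\zeta\ra|<t$ implies both
$|z-\zeta|^2<2t$ and $|{\rm Im}\la z,\zeta\ra|<t$. Therefore
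$$
m_r\{z:|1-\la z,\zeta\ra|<t\}\le Ct\cdot t^{(2d-4)/2}=Ct^{d-1},
$$
uniformly in $r$ and $\zeta$. Summing over $t=2^j(1-r)$, $j\ge1$, we get
$\int P(z,\zeta)\,dm_r(z)\le C/(1-r)$, and so
$$
\int|f|^p\,dm_r\le C(1-r)^{\gamma-1}\to0\qquad(r\to1).
$$

On the complex manifold $Z$, with the Euclidean metric, the Laplacian of $|z|^2$
is $4(d-1)$, and $(|f|^2+\delta)^{p/2}$ is subharmonic. Apply Green's formula to
this function and $|z|^2-r^2$, and let $\delta\to0$. The result is
$$
4(d-1)\int_{Z\cap rB}|f|^p\le2\int|f|^p\,dm_r .
$$
Letting $r\to1$ finishes the proof.
\end{proof}

Let $\F$ be a subset of the closed unit ball of $H^p$ that is compact for locally
uniform convergence. Say that a polynomial {\em excludes} $\F$ if it divides no
member of $\F$ in the ring of holomorphic functions on $B$.

We want to pass from one excluding polynomial to another that is large only near
the zeros of the first. We rely on Aleksandrov's theorem \cite{ale} (see also
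\cite{rud86}): there is an inner function on $B$ that vanishes at $0$, and every
strictly positive continuous function on $S$ equals $|F^\star|$ almost everywhere
for some $F\in H^\infty$.

\begin{lemma}\label{lem:force}
Let $h$ be a regular polynomial that excludes $\F$. Let $m\ge1$ be an integer,
and let $s>\frac2{mp}$, $\e>0$ and $r<1$. Then there is a regular polynomial $g$,
with no zeros in $r\overline B$, such that $g^m$ excludes $\F$ and
$$
|g|\le1+\e|h|^{-s}\qquad\mbox{on } S .
$$
\end{lemma}

\begin{proof}
Put $\omega=\frac\e2|h|^{-s}$ and $\omega_n=\min(\omega,n)$ on $S$. Take
$F_n\in H^\infty$ with $|F_n^\star|=\omega_n$. After multiplying by high powers
of the inner function, we can assume that $F_n(0)=0$ and that $F_n\to0$ locally
uniformly. We have $|F_n|\le P[\omega_n]$, and $P[\omega_n]$ extends continuously
to $\overline B$ with boundary values $\omega_n$. So suitable Taylor polynomials
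$G_n$ of dilates of $F_n$ satisfy the following: $G_n(0)=0$; $G_n\to0$ locally
uniformly in $B$; $|G_n|\le2\omega_n$ on $S$; and $|G_n|\ge\omega_n/2$ off a
subset of $S$ of measure $2^{-n}$.

The area integral of $(\log^-|1-w/\lambda|)^2$ over $1<|\lambda|<2$ is bounded
uniformly in $w\in\C$. By the theorems of Fubini and Sard, we can choose
$\lambda_n$ in this annulus so that $g_n=1-G_n/\lambda_n$ is regular and
\begin{equation}\label{eq:L2log}
\sup_n\int_S(\log^-|g_n|)^2\,d\sigma<\infty .
\end{equation}
Then $|g_n|\le1+\e|h|^{-s}$ on $S$, and $g_n\to1$ locally uniformly. It remains
to show that $g_n^m$ excludes $\F$ for large $n$.

First we estimate $P[\log|g_n|]$ on $Z(h)$. Let
$O=\{\zeta\in S:\omega(\zeta)>8\}$. At almost every point of $O$ we eventually
have $|g_n|\ge\omega/4-1\ge\omega/8>1$. With (\ref{eq:L2log}), this shows that
$\log^-|g_n|\to0$ in $L^1(O)$. The set $S\setminus O$ is at a positive distance
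from $Z(h)$, so the kernel $P$ is bounded on $Z(h)\times(S\setminus O)$. Use
(\ref{eq:L2log}) on $S\setminus O$, and Fatou's lemma for $\log^+|g_n|$. We get
$$
\liminf_n P[\log|g_n|](z)\ge P[\log(\omega/8)](z)-C,\qquad z\in Z(h),
$$
with $C$ independent of $z$. For such $z$ we have $|h(\zeta)|\le C|\zeta-z|$, and
$\int_S|\zeta-z|^2P(z,\zeta)\,d\sigma(\zeta)=1-|z|^2$. By the concavity of the
logarithm, $P[\log|h|](z)\le\frac12\log(1-|z|^2)+C$. Hence
\begin{equation}\label{eq:low}
\liminf_n P[\log|g_n|](z)\ge-\frac s2\log(1-|z|^2)-C,\qquad z\in Z(h).
\end{equation}

Suppose that, for infinitely many $n$, the polynomial $g_n^m$ divides some
$f_n\in\F$. Along a subsequence, $f_n\to f\in\F$ and $|f_n^\star|^p\sigma\to\nu$
weak-star. Apply the inequality $u\le P[u]$ to the dilates of
$\log|f_n/g_n^m|$, and use the concavity of the logarithm on the term containing
$f_n$. By (\ref{eq:reg}), the dilates of $\log|g_n|$ converge in $L^1(\sigma)$.
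We obtain
$$
|f_n/g_n^m|^p\le P[\,|f_n^\star|^p\,]\ \exp\big(-mp\,P[\log|g_n|]\big)
\qquad\mbox{on } B .
$$
Let $n\to\infty$ and use (\ref{eq:low}). On $Z(h)$ we find that
$|f(z)|^p\le C(1-|z|^2)^{mps/2}P[\nu](z)$. Since $mps/2>1$,
Lemma~\ref{lem:van} shows that $f$ vanishes on $Z(h)$. As $dh\neq0$ there, $h$
divides $f$, which is a contradiction.
\end{proof}

To reach higher codimension, we split a multiple hypersurface into $m$ sheets and
keep the points where $k$ of them meet. The configuration used is a lattice of
Chung and Yao \cite{cy}.

\begin{lemma}\label{lem:star}
Let $1\le k\le d$ and $m\ge k$. Let $g$ be regular, and suppose that $g^{m-k+1}$
excludes $\F$. For every $\e>0$ there are a polynomial $H$, with $|H-g^m|<\e$ on
$\overline B$, and an analytic set $E\subset B$ of pure codimension $k$, such that
$H$ vanishes to order at least $k$ at each point of $E$, and no member of $\F$
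vanishes on $E$.
\end{lemma}

\begin{proof}
No member of $\F$ vanishes to order $m-k+1$ at all points of $Z(g)$. By
compactness, there is a finite set $X\subset Z(g)$ such that no member does so at
all points of $X$. Choose a polynomial map $G=(g,g_2,\dots,g_k)$ that vanishes on
$X$ and has rank $k$ there. For $\tau,\eta>0$ put
$$
L_j(w)=w_1+\tau(jw_2+\dots+j^{k-1}w_k),\qquad
H_\eta=\prod_{j=1}^m\big(L_j(G)-\eta j^k\big).
$$
Fix $\tau$ so small that $|H_\eta-g^m|<\e$ on $\overline B$ for all small $\eta$.

As a function of $j$, the expression $j^k-L_j(w)$ is a general monic polynomial
of degree $k$. So for each $k$-element set $J\subset\{1,\dots,m\}$ there is
exactly one $w_J\in\C^k$ for which its set of roots is $J$. Let $A$ be the set of
these $\binom mk$ points. The polynomial $\prod_{j\notin J}(L_j-j^k)$ has degree
$m-k$, and vanishes at all points of $A$ except $w_J$. The polynomials of degree
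at most $m-k$ on $\C^k$ form a space of dimension $\binom mk$. Restriction to $A$
is therefore injective on that space.

Let $E_\eta$ be the union of the components of $B\cap G^{-1}(\eta A)$ of
codimension $k$. At each point of $E_\eta$, exactly $k$ of the factors of
$H_\eta$ vanish. If the lemma were false, there would be a sequence $\eta\to0$
and functions $f_\eta\in\F$, vanishing on $E_\eta$, that converge to some
$f\in\F$.

Near a point of $X$, use holomorphic coordinates $(w,y)$ with $w=G$. For small
$\eta$ we have $f_\eta(\eta w,y)=0$ whenever $w\in A$. So the Taylor polynomial
of degree $m-k$ of $w\mapsto f_\eta(\eta w,y)$ is $O(\eta^{m-k+1})$ on $A$, and
hence so are its coefficients. It follows that
$\partial_w^\kappa f_\eta(0,y)=O(\eta)$ for $|\kappa|\le m-k$. Thus $f$ vanishes
to order $m-k+1$ at every point of $X$, contrary to the choice of $X$.
\end{proof}

\section{Determining Sets that Satisfy $(J_q)$}

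By iterating Lemma~\ref{lem:force} we obtain the examples.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $1\le k\le d$ and $0<q\le\infty$. There is an analytic subset of
$B$ of pure codimension $k$ that satisfies $(J_q)$ at $0$, and is a determining
set for every $H^p$ with $\frac1p<\frac kq+\frac12$.
\end{theorem}

\begin{proof}
Put $t=q/k$ and $\frac1{p_0}=\frac1t+\frac12$. In the first two steps, fix a
finite $p>p_0$ and a compact family $\F$ in the unit ball of $H^p$, with
$0\notin\F$. Because $\frac2p<1+\frac2t$, we can choose $s$ and $c$ with
$$
s>\frac2p,\qquad 0<c<1,\qquad s-c<\frac2t .
$$

\vskip 5pt
Step (a): the iteration.

By a {\em companion} of a regular polynomial $h$ we mean a function
$\Phi=|h|\prod_i|h_i|^{c_i}$, where the product is finite, $c_i>0$, and the $h_i$
are polynomials with $h_i(0)=1$. Then $\log\Phi$ is plurisubharmonic and vanishes
at $0$. By (\ref{eq:reg}), or because $s<c$ if $t=\infty$,
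\begin{equation}\label{eq:Lt}
|h|^{-s}\Phi^c\in L^t(\sigma)\qquad\mbox{and}\qquad|h|^{-s}\Phi\in L^t(\sigma).
\end{equation}
Call a number $A\ge1$ {\em attainable} if $\|(\Phi-A)^+\|_{L^t(\sigma)}$ can be
made arbitrarily small, with $\Phi$ a companion of a regular polynomial that
excludes $\F$. We claim that $1$ is attainable.

The regular polynomial $1-(2z_1)^n$ excludes $\F$ for large $n$. Otherwise a
limit of members of $\F$ would vanish on $B\cap\{|z_1|=\frac12\}$, and so would
be $0$. Hence some number is attainable.

Suppose that $A$ is attainable, and take $h$ and $\Phi$ with $\|(\Phi-A)^+\|_t$
small. Let $g$ be given by Lemma~\ref{lem:force} with $m=1$. Then $|g|\Phi^c$ is a
companion of $g$, and on $S$
$$
|g|\Phi^c\le\Phi^c+\e|h|^{-s}\Phi^c\le A^c+(\Phi-A)^++\e|h|^{-s}\Phi^c .
$$
As $\e$ can be chosen after $h$ and $\Phi$, (\ref{eq:Lt}) shows that $A^c$ is
attainable. The numbers $A^{c^n}$ tend to $1$, and the claim follows.

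\vskip 5pt
Step (b): one piece of the set.

Let $\delta>0$ and $r<1$. We construct an analytic set $E$ of pure codimension
$k$, disjoint from $r\overline B$, on which no member of $\F$ vanishes, together
with a continuous function $W\ge1$ on $S$. They will satisfy $\|W-1\|_t<\delta$
and
\begin{equation}\label{eq:piece}
k\,\beta_E(\vp)\le\delta+\int_S\rho_\vp\log W\,d\sigma
\qquad\mbox{for every disc with center } 0 .
\end{equation}

By Step (a), take a regular $h$ that excludes $\F$, and a companion $\Phi$ with
$\|(\Phi-1)^+\|_t$ small. Choose $m\ge k$ so large that
$\frac sm>\frac2{(m-k+1)p}$. Apply Lemma~\ref{lem:force}, with $m-k+1$ and $s/m$
in place of $m$ and $s$, and with $\e<1$. We get a regular $g$ without zeros in
$r\overline B$ such that $g^{m-k+1}$ excludes $\F$, and on $S$
$$
|g|^m\Phi\le(1+\e|h|^{-s/m})^m\,\Phi\le\Phi+C\e|h|^{-s}\Phi .
$$
Here $C$ does not depend on $\e$. By (\ref{eq:Lt}), we can therefore make
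$\|(|g|^m\Phi-1)^+\|_t$ as small as we wish.

Now take $H$ and $E$ from Lemma~\ref{lem:star}, and put $W=\max(1,|H|\Phi)$ on
$S$. If $H$ is close enough to $g^m$, then $\|W-1\|_t<\delta$, $H$ has no zeros
in $r\overline B$, and $\log|H(0)|>-\delta$. If $\vp(\lambda)\in E$, then
$H\circ\vp$ has a zero of order at least $k$ at $\lambda$. For a disc with center
$0$, Jensen's formula and the sub-mean value inequality for $\log\Phi$ give
$$
k\,\beta_E(\vp)+\log|H(0)|\le\int\log(|H|\Phi)\,d\mu_\vp
\le\int P[\log W]\,d\mu_\vp .
$$
This proves (\ref{eq:piece}).

\vskip 5pt
Step (c): the union.

Let $p_j$ decrease strictly to $p_0$, and let
$$
\F_j=\{f:\ \|f\|_{H^{p_j}}\le1,\ \max_{|z|\le1/2}|f(z)|\ge1/j\}.
$$
This family is compact. Apply Step (b) to it, with $r=1-1/j$ and
$\delta=\delta_j\le2^{-j}$, to get $E_j$ and $W_j$. Each $W_j$ is bounded, so the
$\delta_j$ can be chosen successively to keep $\|W_1\cdots W_j\|_t<2$. Then
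$W=\prod W_j$ has $\|W\|_t\le2$.

The union $E=\bigcup E_j$ is locally finite, so it is analytic and of pure
codimension $k$. Adding the inequalities (\ref{eq:piece}) and using
(\ref{eq:ent}), we get
$$
k\,\beta_E(\vp)\le1+\log2+\frac1t\Ent(\vp)
$$
for every disc with center $0$. As $kt=q$, this is $(J_q)$. Finally, a function of
norm one in $H^p$, $p>p_0$, belongs to $\F_j$ for large $j$. It therefore cannot
vanish on $E$.
\end{proof}

\section{Proof of the Main Theorem}

Two known results are required. The first is a case of Ky Fan's minimax theorem
\cite{fan}.

\begin{lemma}[Fan]\label{lem:fan}
Let $X$ be a compact convex subset of a Hausdorff locally convex space, and let
$Y$ be a convex set. If $L:X\times Y\to\mathbb R$ is affine in each variable and
continuous in the first, then $\max_X\inf_YL=\inf_Y\max_XL$.
\end{lemma}

The second is a case of Berndtsson's theorem on the variation of Bergman kernels
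\cite[Theorem 1.1]{ber06}. Let $V$ be Lebesgue measure, normalized so that
$V(B)=1$.

\begin{lemma}[Berndtsson]\label{lem:ber}
Let $\Omega\subset\C$ be a domain, and let $\phi$ be a bounded plurisubharmonic
function on $\Omega\times B$. Let $M(\tau)$ be the minimum of
$\int_B|g|^2e^{-\phi(\tau,\cdot)}dV$ over holomorphic $g$ with $g(0)=1$. Then
$-\log M$ is subharmonic on $\Omega$.
\end{lemma}

From it we derive an estimate on thin shells. This is a form of the sharp
Ohsawa--Takegoshi theorem (compare \cite{gz}), and the short proof follows the
method of Berndtsson and Lempert \cite{bl}.

\begin{lemma}\label{lem:shell}
Let $u$ be plurisubharmonic on $B$, with $u(0)>-\infty$. There is a holomorphic
function $g$ on $B$ with $g(0)=1$ and
$$
\int_{s<|z|<1}|g|^2e^{-u}\,dV\le(1-s^{2d})\,e^{-u(0)},\qquad 0\le s<1 .
$$
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth and plurisubharmonic near $\overline B$. Apply
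Lemma~\ref{lem:ber} to $\phi(\tau,z)=u(\tau z)$, for $\tau$ in a disc slightly
larger than $\D$. The function $M$ is radial, so $M(1)\le M(s)\le M(0)$. Moreover
$M(0)=e^{-u(0)}$. Let $g$ be the minimizer for $\tau=1$. Then
$$
\int_{sB}|g|^2e^{-u}\,dV=s^{2d}\int_B|g(sz)|^2e^{-u(sz)}\,dV(z)
\ge s^{2d}M(s)\ge s^{2d}M(1).
$$
Subtracting this from $\int_B|g|^2e^{-u}dV=M(1)$ gives the estimate.

In general, take smooth plurisubharmonic functions $u_j$ decreasing to $u$, with
$u_j$ defined near $r_j\overline B$ and $r_j\uparrow1$. By rescaling we get
functions $g_j$ on $r_jB$ with $g_j(0)=1$ and
$$
\int_{s<|z|<r_j}|g_j|^2e^{-u_j}\,dV\le(r_j^{2d}-s^{2d})\,e^{-u(0)},
\qquad 0\le s<r_j .
$$
The case $s=0$ shows that the $g_j$ form a normal family. By Fatou's lemma, any
limit function has the required property.
\end{proof}

Everything is now in place for the characterization.

\begin{theorem}\label{thm:main}
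Let $E$ be any subset of $B$, let $a\in B$, and let $0<q\le\infty$.
\begin{enumerate}
\item[(i)] If a function in $H^q$ vanishes on $E$ but not at $a$, then $E$
satisfies $(J_q)$ at $a$.
\item[(ii)] If $E$ satisfies $(J_q)$ at $a$, then a function in $H^p$ vanishes on
$E$ but not at $a$, where $\frac1p=\frac dq+\frac12$. If $E$ is an analytic set
whose components have codimension at most $k$, one can take
$\frac1p=\frac kq+\frac12$.
\item[(iii)] A function in $N$ vanishes on $E$ but not at $a$ if and only if
there is a constant $C$ with $\beta_E(\vp)\le C\max_S\rho_\vp$ for every disc
with center $a$.
\end{enumerate}
In particular, $E$ is a determining set for $\bigcup_{p>0}H^p$ if and only if
$$
\sup_{\vp(0)=a}\ \frac{\beta_E(\vp)}{1+\Ent(\vp)}=\infty
\qquad\mbox{for every } a\in B .
$$
\end{theorem}

\begin{proof}
We can assume that $E$ is not empty. Suppose that $f$ vanishes on $E$ and
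$f(a)\ne0$. For any disc with center $a$, Jensen's formula gives
$$
\beta_E(\vp)\le\int\log|f|\,d\mu_\vp-\log|f(a)| .
$$
If $f\in H^q$, then (\ref{eq:ent}) with $W=\max(1,|f^\star|)$ proves (i). If
$f\in N$ and $\log|f|\le P[\nu]$, the integral is at most
$\int\rho_\vp\,d\nu\le\nu(S)\max\rho_\vp$. Since $\max\rho_\vp\ge1$, the
condition in (iii) is necessary.

For the converses, let $Y\subset C(S)\times\mathbb R$ be the convex hull of the
pairs $(\rho_\psi,\beta(\Lambda))$, where $(\psi,\Lambda)$ ranges over the marked
discs with center $a$. Apply Lemma~\ref{lem:glue} with $\vp$ the constant disc
$a$, and with arcs whose lengths are the coefficients of a convex combination.
Weak-star convergence of measures on a compact subset of $B$ implies uniform
convergence of the swept densities. So every point of $Y$ is a norm limit of
pairs that come from single marked discs with center $a$. Consequently, the
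hypotheses of (ii) and (iii) give, respectively,
\begin{equation}\label{eq:hull}
b\le C+\frac1q\int_S\rho\log\rho\,d\sigma
\qquad\mbox{and}\qquad b\le C\max_S\rho
\end{equation}
for all $(\rho,b)\in Y$.

We claim that in each case there are a positive measure $\nu$ on $S$ and a
constant $C'$ such that
\begin{equation}\label{eq:lin}
\int_S\rho\,d\nu-b\ge-C'\qquad\mbox{for all }(\rho,b)\in Y .
\end{equation}
In (ii) with $q=\infty$, take $\nu=0$. In (ii) with $q<\infty$, let
$$
X=\Big\{w\in L^2(\sigma):\ w\ge0,\ \int_Se^{qw}\,d\sigma\le2\Big\}.
$$
This set is convex, closed and bounded, hence weakly compact. If $(\rho,b)\in Y$,
then $w=\frac1q\log(1+\rho)$ lies in $X$, and $\int\rho w\,d\sigma-b\ge-C$ by
(\ref{eq:hull}). Lemma~\ref{lem:fan} provides one $w\in X$ that serves for all of
$Y$, and we take $\nu=w\sigma$. In (iii), argue in the same way with $X$ the
weak-star compact set of positive measures of mass at most $C$.

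Put $\theta=P[\nu]$, and let $U$ be the function of Lemma~\ref{lem:env}. Because
$\int\theta\,d\mu_\psi=\int\rho_\psi\,d\nu$, inequality (\ref{eq:lin}) gives
$U(a)\ge-C'$. So $U$ is plurisubharmonic.

Let $k=d$, unless we are in the analytic case of (ii). Let $\alpha$ be an
automorphism of $B$ with $\alpha(0)=a$. Apply Lemma~\ref{lem:shell} to
$u=2k\,U\circ\alpha$ to get $g$, and put $f=g\circ\alpha^{-1}$. Then $f(a)=1$,
and $|f|^2e^{-2kU}$ is locally integrable. By Lemma~\ref{lem:env}, so is
$|f|^2\dist(\cdot,E)^{-2k}$. If $k=d$, this forces $f$ to vanish at every point
of $E$. In the analytic case it forces $f$ to vanish at the regular points of
$E$, and these are dense in $E$.

It remains to estimate $g$. Let $\|\cdot\|_{p,s}$ be the $L^p$ norm for
normalized Lebesgue measure on the shell $s<|z|<1$. By Lemma~\ref{lem:shell},
$\|ge^{-u/2}\|_{2,s}$ is bounded in $s$. In case (ii), the inequality
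$U\le\theta$ and H\"older's inequality give
$$
\|g\|_{p,s}\le\|ge^{-u/2}\|_{2,s}\ \|e^{\theta\circ\alpha}\|_{q,s}^k .
$$
If $q=\infty$, the last factor is $1$. Otherwise $e^{q\theta}\le P[e^{qw}]$, and
the last factor is bounded by virtue of (\ref{eq:mean}). The means of $|g|^p$
over spheres increase with the radius, so the mean over $sS$ is at most
$\|g\|_{p,s}^p$. Therefore $g\in H^p$, and so $f\in H^p$.

In case (iii), use instead
$$
\log^+|g|\le|g|^2e^{-u}+k\,\theta\circ\alpha .
$$
Both terms on the right have bounded means over the shells. Hence $g\in N$, and
so $f\in N$.

The last assertion of the theorem follows from (i) and (ii).
\end{proof}

We close with the problem in which the zero divisor is prescribed exactly. Here a
softer argument, along the lines of \cite{krk} and \cite{hm}, gives a criterion
for each single exponent $0<q<\infty$, though not in terms of discs. Let
$\mathcal L$ be the space of real $\gamma\in C_c^\infty(B)$ such that
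$\int v\gamma\,dV=v(0)\int\gamma\,dV$ for all pluriharmonic $v$, and put
$\rho_\gamma=\int P(z,\cdot)\gamma(z)\,dV(z)$. Then a non-zero holomorphic
function $h$ on $B$ has the same divisor as some function in $H^q$ if and only if,
for some $C$,
$$
\int\gamma\log|h|\,dV\le C+\frac1q\int_S\rho_\gamma\log\rho_\gamma\,d\sigma
$$
for all probability densities $\gamma\in\mathcal L$.

Indeed, if $he^F\in H^q$ with $F$ holomorphic, the inequality follows as
(\ref{eq:ent}) did. Conversely, the probability densities in $\mathcal L$ form a
convex set. So the minimax argument above gives $w\ge0$, with
$e^w\in L^q(\sigma)$, such that integration against $P[w]+C-\log|h|$ is a positive
functional on $\mathcal L$. Every real function in $C_c(B)$ is dominated by a
radial member of $\mathcal L$. By M.~Riesz's extension theorem, the functional is
therefore represented by a positive Radon measure $\kappa$ on $B$. The
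distribution $P[w]+C-\log|h|-\kappa$ annihilates $\partial_i\bar\partial_j\chi$
for every test function $\chi$, so it is the real part of a holomorphic function
$F$. Then $\log|he^F|\le P[w]+C$, and $he^F$ is in $H^q$.

\end{document}
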